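\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\leb}{\mathscr{L}}
\newcommand{\cont}{\mathscr{C}}
\newcommand{\conto}{\cont_0}
\newcommand{\contbu}{\cont_{bu}}
\newcommand{\test}{\cont_c^\infty}
\newcommand{\dom}{\mathscr{D}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The singular integral definition of Lévy operators]{The singular integral definition \\ of symmetric Lévy operators}
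\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lévy operator; fractional Laplacian; principal value; almost everywhere convergence; maximal inequality; obstacle problem}
\subjclass[2020]{47G20; 42B20; 42B25; 60G51}

\begin{abstract}
We study whether the principal value integral which defines a symmetric pure-jump Lévy operator $L$ converges almost everywhere for functions in the domain of the generator. The answer does not depend on the function space: either there is convergence on the domains in all of $\leb^p$ ($p \in [1, \infty)$), $\conto$ and $\contbu$, or a generic function in each of these domains has an almost everywhere divergent integral. The first case occurs for every elliptic operator, with no regularity or scaling assumptions on the Lévy measure. The second occurs for kernels which exceed that of the fractional Laplacian by a factor growing arbitrarily slowly. We also find a sharp Dini-type condition on the function which ensures convergence for every $L$, and a corresponding maximal inequality whose constant depends on neither $L$ nor the dimension.
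\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\nu$ be a symmetric measure on $\R^d \setminus \{0\}$, $d \ge 1$, which integrates $\min(1, |z|^2)$. The corresponding Lévy operator $L$ is the Fourier multiplier with symbol $-\psi$, where
\[
 \psi(\xi) = \int (1 - \cos \xi \cdot z) \, \nu(dz) .
\]
It generates a convolution semigroup $P_t$, and it is commonly written as a singular integral:
\begin{equation}
\label{eq:pv}
 L f(x) = \lim_{r \to 0^+} L_r f(x) , \qquad L_r f(x) = \int_{|z| > r} (f(x + z) - f(x)) \, \nu(dz) .
\end{equation}
For smooth $f$ this formula is elementary. However, solutions of $L f = g$ are constructed by semigroup, Fourier or variational methods, and they are only as smooth as the equation forces them to be. Our aim is to find out whether~\eqref{eq:pv} remains true for such functions.

For the fractional Laplace operator the answer is positive. Kwaśnicki~\cite{kw} proved that~\eqref{eq:pv} is one of ten equivalent definitions of $L$ on $\leb^p$, $\conto$ and $\contbu$, and that the limit exists almost everywhere for every $f$ in the $\leb^p$ domain, $p \in [1, \infty)$; for earlier results see~\cite{sa}. He points out that the equivalence of the semigroup and Dynkin's definitions extends to general translation-invariant generators. His passage to~\eqref{eq:pv}, on the other hand, rests on explicit formulae. For general $\nu$, convergence of $L_r f$ in the norm of $\leb^p$, $p \in (1, \infty)$, follows from the multiplier theorem of Bañuelos and Bogdan~\cite{bb}. The $\leb^p$ domain for rough kernels comparable to $|z|^{-d - \alpha}$ was identified by Dong and Kim~\cite{dk}. These are norm estimates, and they give pointwise convergence only along a subsequence.

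Here we treat the pointwise problem for all symmetric $\nu$. By $\X$ we always denote one of the spaces $\leb^p$, $p \in [1, \infty)$, $\conto$ (continuous functions vanishing at infinity) or $\contbu$ (bounded uniformly continuous functions). We write $\dom(\X)$ for the domain of the generator of $P_t$ on $\X$, with the graph norm, and we put
\[
 \omega_{k,p}(f) = 2^k \|(I - P_{2^{-k}})^2 f\|_p , \qquad k = 1, 2, \ldots
\]
For $f \in \dom(\leb^p)$ this sequence always tends to zero. Our results are collected in the next statement.

\begin{theorem}
\label{th:main}
\begin{enumerate}[label={\rm (\alph*)}]
\item Every $L$ has exactly one of the following two properties:
\begin{itemize}
\item[\rm (C)] for every $\X$ and every $f \in \dom(\X)$, $L_r f \to L f$ almost everywhere as $r \to 0^+$;
\item[\rm (D)] for every $\X$ and every $f$ in a dense $G_\delta$ subset of $\dom(\X)$,
\begin{equation}
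\label{eq:div}
 \limsup_{r \to 0^+} |L_r f(x)| = \infty \qquad \text{for almost all $x$.}
\end{equation}
\end{itemize}
\item Suppose that $L$ is elliptic, in the sense that for some $c > 0$ and all $\xi$,
\begin{equation}
\label{eq:ell}
 1 + \psi(\xi) \ge c \int \min(1, |\xi|^2 |z|^2) \, \nu(dz) .
\end{equation}
Then $L$ has property~{\rm (C)}, and for $f \in \dom(\leb^1)$ and $\lambda > 0$,
\begin{equation}
\label{eq:weak}
 \bigl|\bigl\{ \sup\nolimits_{r > 0} |L_r f| > \lambda \bigr\}\bigr| \le C(d, c) \, \lambda^{-1} \|f - L f\|_1 .
\end{equation}
\item Let $\alpha \in (0, 2)$, and let $\kappa : (0, \infty) \to [1, \infty)$ satisfy $\kappa(r) \to \infty$ as $r \to 0^+$. There is an operator $L$ with property~{\rm (D)} whose Lévy measure has a density such that
\[
 |z|^{-d - \alpha} \le \nu(z) \le \kappa(|z|) \, |z|^{-d - \alpha} .
\]
\item Let $L$ be arbitrary, $p \in (1, \infty)$, $f \in \leb^p$ and $\sum_k \omega_{k,p}(f) < \infty$. Then $f \in \dom(\leb^p)$, $L_r f \to L f$ almost everywhere, and
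\begin{equation}
\label{eq:dini}
 \bigl\| \sup\nolimits_{r > 0} |L_r f| \bigr\|_p \le C(p) \Bigl( \|f\|_p + \sum_{k = 1}^\infty \omega_{k,p}(f) \Bigr) .
\end{equation}
\item Let $a_k > 0$, $\tfrac{3}{4} a_k \le a_{k + 1} \le a_k$ and $\sum_k a_k = \infty$. There are an operator $L$ and a function $f$, belonging to every $\dom(\X)$, such that $\omega_{k,p}(f) \le a_k$ for all $k$ and $p$, and~\eqref{eq:div} holds.
\end{enumerate}
\end{theorem}

Part~(a) says that almost everywhere convergence on $\dom(\conto)$ already implies it on $\dom(\leb^1)$, in contrast with the theory of Fourier series. Part~(c) shows that the theorem of~\cite{kw} does not extend to all Lévy operators: for $f \in \dom(\conto)$ the semigroup definition converges uniformly, while the singular integral may diverge almost everywhere. Theorem~\ref{th:main} is proved as Theorems~\ref{th:dich}, \ref{th:ell}, \ref{th:div} and~\ref{th:dini}.

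\begin{remark}
Condition~\eqref{eq:ell} holds for every non-degenerate symmetric stable operator, with an arbitrary spectral measure. It holds for every rotation-invariant $\nu$ when $d \ge 2$, and for every density non-increasing in $|z|$ when $d = 1$, because the mean of $1 - \cos \xi \cdot z$ over a sphere (respectively, a symmetric interval) of radius $r$ is comparable to $\min(1, r^2 |\xi|^2)$. It is preserved when $\nu$ is replaced by a comparable measure. Thus~(c) is false for bounded $\kappa$. Under~(C), bounded distributional solutions of $L f = g$ in an open set, with locally integrable $g$, also solve the equation in the sense of~\eqref{eq:pv} almost everywhere; see Theorem~\ref{th:dich}.
\end{remark}

\begin{remark}
The condition in~(d) holds whenever both $f$ and $L f$ are in $\dom(\leb^p)$. By analyticity of the semigroup~\cite{st70}, this covers $f = P_t g$ for all $g \in \leb^p$ and $t > 0$. For $p = 2$ and $\beta > 0$, Plancherel's theorem shows that $\|f\|_2^2 + \sum_k k^\beta \omega_{k,2}(f)^2$ is comparable to
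\[
 \int (1 + \psi(\xi))^2 \log^\beta(2 + \psi(\xi)) \, |\hat f(\xi)|^2 \, d\xi .
\]
By~(d), finiteness of this integral ensures almost everywhere convergence for every $L$ if $\beta > 1$. By~(e), with $a_k$ comparable to $1 / (k \log(k + 1))$, it does not if $\beta = 1$.
\end{remark}

The proofs adapt several known ideas. Lemma~\ref{lem:cz} is a penalised obstacle problem, related to the filling scheme~\cite{ro}. The use of an obstacle problem in place of the Calderón--Zygmund decomposition is taken from the work of Ouyang, Spector and Stockdale~\cite{oss} on Riesz transforms. We combine it with Stein's method of random translations~\cite{st61} to get~(a). The splitting in Lemma~\ref{lem:l2} is in the spirit of~\cite{dr}. For~(c) and~(e) we show that truncations of a Lévy operator can imitate the divergent rearrangements of Haar series due to Ul'yanov and Olevskiĭ, see~\cite{ol}. For~(d) we let the size of a jump play the role of time, and apply the forward-backward martingale decomposition of Lyons and Zheng~\cite{lz}.

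We do not obtain an explicit criterion on $\nu$ which decides between~(C) and~(D) in all cases. The case $p = 1$ of~(d) and non-symmetric operators are not treated.

Section~\ref{sec:def} contains the definitions. Norm convergence is discussed in Section~\ref{sec:norm}, parts~(a) and~(b) are proved in Section~\ref{sec:pointwise}, and the examples are built in Section~\ref{sec:div}. Section~\ref{sec:process} gives the probabilistic proof of~(d).

Functions are real-valued, $|E|$ is the Lebesgue measure of $E$, and $B_r = B(0, r)$. The letter $C$ stands for constants which may change from line to line. We use the auxiliary space $\Z = \leb^1 \cap \conto$ with the norm $\max(\|f\|_1, \|f\|_\infty)$. It embeds contractively in every $\X$.

\section{Definitions of a Lévy operator}
\label{sec:def}

\subsection{Semigroup and distributional definitions}

We recall some standard facts, see~\cite{sato}. The operator $P_t$ is the convolution with a symmetric probability measure whose Fourier transform is $e^{-t \psi}$. These operators form a strongly continuous contraction semigroup on every $\X$ and on $\Z$. We write $U_\lambda = (\lambda I - L)^{-1}$ and $U = U_1$. Then $\lambda U_\lambda$ is again the convolution with a probability measure, and $U$ is an isomorphism of $\X$ onto $\dom(\X)$.

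Let $\delta_z f(x) = f(x + z) + f(x - z) - 2 f(x)$. If $f$ is of class $\cont^2$ and its derivatives of order at most two are in $\X$, then $f \in \dom(\X)$ and
\begin{equation}
\label{eq:smooth}
 L f = \frac{1}{2} \int \delta_z f \, \nu(dz) , \qquad \|\delta_z f\|_\X \le \min(4 \|f\|_\X, |z|^2 \|\nabla^2 f\|_\X) .
\end{equation}
The same is true for $\Z$. For such $f$ we have $L_r f \to L f$ in norm, and also everywhere if the derivatives are bounded. This applies to $f = U g$ with $g \in \test$.

We say that $L f = g$ \emph{weakly} in an open set $D$ if $\int f L \ph = \int g \ph$ for all $\ph \in \test(D)$. If $f \in \dom(\X)$, then the equation with $g = L f$ holds weakly in $\R^d$. Conversely, if $f, g \in \leb^p$, $p < \infty$, and $L f = g$ weakly in $\R^d$, then $f \in \dom(\leb^p)$. This follows by mollification, because the generator is closed.

\subsection{Singular integrals}

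Let $\bar\nu(r) = \nu(\{|z| > r\})$ and $f \in \leb^p$, $p \in [1, \infty]$. For almost all $x$ the integral $L_r f(x)$ converges absolutely for all $r > 0$, and it is right-continuous in $r$. We define
\[
 L^\star f = \sup_{r > 0} |L_r f| , \qquad L^\star_\eps f = \sup_{r \ge \eps} |L_r f| \le \int_{|z| > \eps} |f(\cdot + z) - f(\cdot)| \, \nu(dz) .
\]
The operator $L^\star_\eps$ is sublinear, $\|L^\star_\eps f\|_p \le 2 \bar\nu(\eps) \|f\|_p$, and $L^\star_\eps f$ increases to $L^\star f$ as $\eps \to 0^+$. Therefore a maximal inequality proved on a dense subspace extends to the whole space. Furthermore, \eqref{eq:div} is equivalent to $L^\star f = \infty$ almost everywhere.

The operator $L_r$ has symbol $-\psi_r$, where $\psi_r \ge 0$ increases to $\psi$ as $r \to 0^+$. Hence $L_r U$ is a contraction on $\leb^2$, and $L_r f \to L f$ in $\leb^2$ for $f \in \dom(\leb^2)$.

All our divergence results go through a standard category argument.

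\begin{lemma}
\label{lem:baire}
Let $\Y$ be a Banach space continuously embedded in $\leb^p$ for some $p \in [1, \infty]$. Suppose that $(f_m)$ is bounded in $\Y$ and $L^\star f_m \to \infty$ in measure on every ball. Then~\eqref{eq:div} holds for all $f$ in a dense $G_\delta$ subset of $\Y$.
\end{lemma}

\begin{proof}
Let $O_k$ be the set of $f \in \Y$ such that $|B_k \cap \{L^\star f \le k\}| < 1 / k$. If $f \in O_k$, then $|B_k \cap \{L^\star_\eps f \le k + \eps\}| < 1 / k$ for some $\eps > 0$. Since $L^\star_\eps$ is continuous on $\leb^p$, the set $O_k$ is open.

Let $f \in \Y$ and $\delta, A > 0$. If $L^\star f_m(x) > A$, then $|L_r f_m(x)| > A$ for some $r$, so the set of $t$ with $L^\star(f + t f_m)(x) \le k$ has length at most $2 k / A$. The mean of $|B_k \cap \{L^\star(f + t f_m) \le k\}|$ over $t \in (0, \delta)$ is thus at most
\[
 |B_k \cap \{L^\star f_m \le A\}| + 2 k |B_k| / (A \delta) .
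\]
This is less than $1 / k$ if we take first $A$ and then $m$ large. Hence $O_k$ is dense. For $f \in \bigcap_k O_k$ we have $L^\star f = \infty$ almost everywhere.
\end{proof}

\section{Norm convergence}
\label{sec:norm}

The next lemma splits $g$ into a bounded part and a part for which, outside a small set, the singular integral needs no cancellation.

\begin{lemma}
\label{lem:cz}
Let $g \in \Z$ and $\lambda, \eps > 0$. There is $h \in \Z$ such that $\|h\|_\infty \le \lambda$, $\|h\|_1 \le \|g\|_1$, and the function $u = U(g - h)$ satisfies
\[
 \biggl| \biggl\{ x : \int_{|z| > \eps} |u(x + z) - u(x)| \, \nu(dz) > 2 \lambda \biggr\} \biggr| \le \frac{\|g\|_1}{\lambda} .
\]
In particular, $|\{L^\star_\eps u > 2 \lambda\}| \le \|g\|_1 / \lambda$.
\end{lemma}

\begin{proof}
Fix $n > 2 \bar\nu(\eps)$. Let $\beta(s) = \max(-\lambda, \min(s, \lambda))$ and $\tau(s) = s - \beta(s)$. The map $u \mapsto U_{n + 1}(g + \tau(n u))$ is a contraction on $\Z$ with ratio $n / (n + 1)$. Let $u$ be its fixed point, and put
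\[
 h = \beta(n u) , \qquad v = \tau(n u) / n , \qquad \Omega = \{|n u| > \lambda\} .
\]
Then $u \in \dom(\Z)$, $u - L u = g - h$ and $|h| \le \lambda$. Since $|\tau(n u)| = n |u| - |h|$, the fixed point equation gives $(n + 1) \|u\|_1 \le \|g\|_1 + n \|u\|_1 - \|h\|_1$. Hence $\|h\|_1 \le \|g\|_1$.

Let $w = \max(-1, \min(k v, 1))$, where $k > 0$. This is a non-decreasing odd Lipschitz function of $u$, and it vanishes outside $\Omega$. We have $u w \ge 0$ and $h w = \lambda |w|$, so
\[
 \lambda \int |w| - \int w L u \le \int g w \le \|g\|_1 .
\]
Since $L_r u \to L u$ in $\leb^2$ and $\nu$ is symmetric, monotone convergence gives
\[
 -\int w L u = \frac{1}{2} \iint (u(x + z) - u(x)) (w(x + z) - w(x)) \, \nu(dz) \, dx ,
\]
with a non-negative integrand. We keep only those pairs $x$, $x + z$ which have exactly one point in $\Omega$. If $x \notin \Omega$ and $y \in \Omega$, then $(u(y) - u(x)) w(y) \ge |v(y)| \, |w(y)|$. As $k \to \infty$, $|w|$ increases to $\ind_\Omega$, and we obtain
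\begin{equation}
\label{eq:kato}
 \lambda |\Omega| + \int_{\R^d \setminus \Omega} J(x) \, dx \le \|g\|_1 , \qquad J(x) = \int |v(x + z)| \, \nu(dz) .
\end{equation}
Finally, $u = v + h / n$ and $v = 0$ outside $\Omega$. So for $x \notin \Omega$,
\[
 \int_{|z| > \eps} |u(x + z) - u(x)| \, \nu(dz) \le J(x) + 2 \lambda \bar\nu(\eps) / n \le J(x) + \lambda .
\]
The result follows from~\eqref{eq:kato} and Chebyshev's inequality.
\end{proof}

This settles the question of norm convergence for $p > 1$, where we recover a consequence of~\cite{bb}, and provides a substitute for $p = 1$.

\begin{theorem}
\label{th:norm}
For every $L$, all $r, \lambda > 0$ and $g \in \leb^1$, we have $|\{|L_r U g| > \lambda\}| \le 6 \|g\|_1 / \lambda$. If $f \in \dom(\leb^1)$, then $L_r f \to L f$ in weak $\leb^1$. If $p \in (1, \infty)$ and $f \in \leb^p$, then $f \in \dom(\leb^p)$ if and only if $L_r f$ converges in $\leb^p$, and the limit is $L f$.
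\end{theorem}

\begin{proof}
For $g \in \Z$, Lemma~\ref{lem:cz} with $\eps = r$ gives
\[
 |\{|L_r U g| > 3 \lambda\}| \le \lambda^{-1} \|g\|_1 + \lambda^{-2} \|L_r U h\|_2^2 \le 2 \lambda^{-1} \|g\|_1 ,
\]
and this extends to $\leb^1$ by density. By interpolation and duality, the self-adjoint operators $L_r U$ are uniformly bounded on $\leb^p$, $p \in (1, \infty)$. Both convergence statements now follow from the case $f = U g$, $g \in \test$. Conversely, if $L_r f \to g$ in $\leb^p$, then $L f = g$ weakly, and so $f \in \dom(\leb^p)$.
\end{proof}

\begin{remark}
For operators with property~(D), norm convergence clearly fails on $\dom(\conto)$ and $\dom(\contbu)$. It fails on $\dom(\leb^1)$ too. Otherwise, by the uniform boundedness principle, the measures which represent $L_r U$ would have bounded total variation as $r \to 0^+$, and~\eqref{eq:div} would be impossible for $f \in \dom(\conto)$.
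\end{remark}

\section{Pointwise convergence}
\label{sec:pointwise}

We first show that the problem is local, and that $\leb^1$ is the hardest case.

\begin{lemma}
\label{lem:loc}
Let $p \in [2, \infty]$, $\tfrac{1}{p} + \tfrac{1}{q} = 1$ and $f \in \leb^p$. Suppose that $L f = g$ weakly in an open set $D$, where $g \in \leb^q_{\mathrm{loc}}(D)$. For each $x_0 \in D$ there are $\delta > 0$ and $\tilde f \in \dom(\leb^1)$ such that, for almost all $x \in B(x_0, \delta)$ and all $r < \delta$,
\[
 L_r f(x) - g(x) = L_r \tilde f(x) - L \tilde f(x) .
\]
\end{lemma}

\begin{proof}
Assume that $x_0 = 0$ and that the closure of $B_{5 \delta}$ lies in $D$. Let $L' = L - L_\delta$ be the operator with jumps of size at most $\delta$. Then $L' f = g'$ weakly in $B_{5 \delta}$, where $g' = g - L_\delta f \in \leb^q(B_{5 \delta})$. For smooth $a$ and $b$ we have $L'(a b) = a L' b + b L' a + \Gamma(a, b)$, where
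\[
 \Gamma(a, b)(x) = \int_{|z| \le \delta} (a(x + z) - a(x)) (b(x + z) - b(x)) \, \nu(dz) .
\]
Choose $\ph \in \test(B_{3 \delta})$ equal to $1$ on $B_{2 \delta}$, and a non-negative $\chi \in \test(B_{5 \delta})$ equal to $1$ on $B_{4 \delta}$. Let $f_\eps$ and $g'_\eps$ be the mollifications of $f$ and $g'$. For small $\eps$,
\[
 \int \chi \, \Gamma(f_\eps, f_\eps) = \int f_\eps^2 L' \chi - 2 \int \chi f_\eps g'_\eps ,
\]
which is bounded as $\eps \to 0^+$. The function $\Gamma(\ph, f_\eps)$ vanishes outside $B_{4 \delta}$, so by the Cauchy--Schwarz inequality it is bounded in $\leb^2$. In the identity
\[
 L'(\ph f_\eps) = \ph g'_\eps + f_\eps L' \ph + \Gamma(\ph, f_\eps)
\]
the first two terms on the right converge in $\leb^1$, and the third converges weakly along a subsequence. Therefore $\tilde f = \ph f$ satisfies $L' \tilde f \in \leb^1$ in the weak sense, and so $\tilde f \in \dom(\leb^1)$. In $B_\delta$ we have $L' \tilde f = g'$, and $(L_r - L_\delta) \tilde f = (L_r - L_\delta) f$ for $r < \delta$. Subtracting these two equalities, we get the result.
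\end{proof}

\begin{theorem}
\label{th:dich}
Let $Q = [0, 1]^d$. Suppose that there is $K < \infty$ such that
\begin{equation}
\label{eq:local}
 |Q \cap \{L^\star U g > \lambda\}| \le K \|g\|_1 / \lambda \qquad \text{for all $g \in \Z$ and $\lambda > 0$.}
\end{equation}
Then $L$ has property~{\rm (C)}, and for $f$ and $g$ as in Lemma~\ref{lem:loc}, $L_r f \to g$ almost everywhere in $D$. If there is no such $K$, then $L$ has property~{\rm (D)}.
\end{theorem}

\begin{proof}
Inequality~\eqref{eq:local} extends to all $g \in \leb^1$ and all translates of $Q$. For $g \in \leb^1$ and $\ph \in \test$,
\[
 \limsup_{r \to 0^+} |L_r U g - L U g| \le L^\star U (g - \ph) + |L U (g - \ph)| .
\]
The right-hand side tends to zero locally in measure as $\ph \to g$ in $\leb^1$. This proves almost everywhere convergence on $\dom(\leb^1)$. Lemma~\ref{lem:loc} now gives the statement about weak solutions, which includes $\dom(\leb^p)$ for $p \ge 2$, $\dom(\conto)$ and $\dom(\contbu)$. For $p \in (1, 2)$ we use $\dom(\leb^p) \subset \dom(\leb^1) + \dom(\leb^2)$.

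Suppose that~\eqref{eq:local} fails for every $K$. Fix a ball $B$, a ball $B' \supset B - Q$ and $\delta \in (0, 1)$. For every $\eta > 0$ there is $g \in \Z$ such that $E = Q \cap \{L^\star U g > 1\}$ satisfies $\|g\|_1 < \eta |E|$. Let $k = \lceil |B'| \, |E|^{-1} \log(1 / \delta) \rceil$ and
\[
 G = \sum_{i = 1}^k t_i \, g(\cdot - y_i) ,
\]
where $t_i$ and $y_i$ are independent and uniformly distributed in $[0, 1]$ and $B'$, respectively. Then $\|G\|_1 \le C_0 \eta$, where $C_0 = 1 + |B'| \log(1 / \delta)$.

A given $x \in B$ lies in none of the sets $y_i + E$ with probability $(1 - |E| / |B'|)^k \le \delta$. If $x \in y_i + E$, then for some $r$ the quantity $L_r U G(x)$ is an affine function of $t_i$ with slope exceeding $1$ in absolute value. So the probability that $L^\star U G(x) \le \delta$ is at most $3 \delta$. By Fubini's theorem, there are a realisation of $G$ and $\eps > 0$ such that
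\[
 |B \cap \{L^\star_\eps U G \le \delta\}| \le 4 \delta |B| .
\]
Apply Lemma~\ref{lem:cz} to $G$, with this $\eps$ and with $\lambda = \sqrt{\eta}$. We get $h \in \Z$ such that $\|h\|_\Z \le \max(\sqrt{\eta}, C_0 \eta)$, and $L^\star_\eps U h \ge L^\star_\eps U G - 2 \sqrt{\eta}$ outside a set of measure at most $C_0 \sqrt{\eta}$. Taking $\eta$ small, we find functions $h$ with arbitrarily small norm in $\Z$ for which
\[
 |B \cap \{L^\star U h \le \delta / 2\}| \le 5 \delta |B| .
\]
Since $B$ and $\delta$ were arbitrary, after normalisation we obtain a bounded sequence $(h_m)$ in $\Z$ such that $L^\star U h_m \to \infty$ in measure on every ball. Lemma~\ref{lem:baire} with $\Y = \dom(\X)$ gives~(D).
\end{proof}

To verify~\eqref{eq:local} we need only an estimate in $\leb^2$. Let $H(\xi) = \int \min(1, |\xi|^2 |z|^2) \, \nu(dz)$, and note that $\psi \le 2 H$.

\begin{lemma}
\label{lem:l2}
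For every $L$ and every $f \in \leb^2$, $\|L^\star f\|_2 \le C(d) \|H \hat f\|_2$.
\end{lemma}

\begin{proof}
We may assume that $\hat f$ has compact support. Let $S_r$ be the Fourier multiplier with symbol $\chi(r \xi)$, where $\chi \in \test(B_1)$ is even and equal to $1$ on $B_{1/2}$. If $\mathcal{M}$ is the Hardy--Littlewood maximal operator, then $|S_r \ph(x + y)| \le C \mathcal{M} \ph(x)$ for $|y| \le r$. We write
\begin{equation}
\label{eq:split}
 L_r f = S_r L f + L_r (I - S_r) f - (L - L_r) S_r f .
\end{equation}
The first term is bounded by $C \mathcal{M} L f$, whose norm is at most $C \|H \hat f\|_2$.

For the second term, let $m$ be an integer and consider those $r$ for which $2^m \le \bar\nu(r) < 2^{m + 1}$. Let $\nu_m$ be the restriction of $\nu$ to the union of the corresponding sets $\{|z| > r\}$; its mass is at most $2^{m + 1}$. If $|\xi| \ge 1 / (2 r)$, then $H(\xi) \ge \bar\nu(r) / 4$. Hence $(I - S_r) f = (I - S_r) f_m$, where $\hat f_m = \hat f \, \ind_{\{H \ge 2^{m - 2}\}}$, and
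\[
 |L_r (I - S_r) f| \le C (\nu_m * \mathcal{M} f_m + 2^m \mathcal{M} f_m) .
\]
Replacing the supremum over $m$ by a square sum, we get
\[
 \bigl\| \sup\nolimits_r |L_r (I - S_r) f| \bigr\|_2^2 \le C \sum_m 4^m \|f_m\|_2^2 \le C \|H \hat f\|_2^2 .
\]

For the third term, let $\sigma(r) = \int_{|z| \le r} |z|^2 \nu(dz)$ and consider those $r$ for which $2^m \le \sigma(r) < 2^{m + 1}$. If $|\xi| \le 1 / r$, then $H(\xi) \ge \sigma(r) |\xi|^2$. Hence $S_r f = S_r g_m$, where $\hat g_m = \hat f \, \ind_{\{H \ge 2^m |\xi|^2\}}$. By Taylor's formula, $|(L - L_r) S_r f| \le C 2^m \mathcal{M} |\nabla^2 g_m|$, and so
\[
 \bigl\| \sup\nolimits_r |(L - L_r) S_r f| \bigr\|_2^2 \le C \sum_m 4^m \int |\xi|^4 |\hat g_m(\xi)|^2 \, d\xi \le C \|H \hat f\|_2^2 .
\]
If $\bar\nu(r) = 0$ or $\sigma(r) = 0$, the corresponding term in~\eqref{eq:split} vanishes.
\end{proof}

\begin{theorem}
\label{th:ell}
If $L$ satisfies~\eqref{eq:ell}, then~\eqref{eq:weak} holds and $L$ has property~{\rm (C)}.
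\end{theorem}

\begin{proof}
By Lemma~\ref{lem:l2}, $\|L^\star U h\|_2 \le C \|h\|_2$, with $C = C(d, c)$. For $g \in \Z$, Lemma~\ref{lem:cz} gives
\[
 |\{L^\star_\eps U g > 3 \lambda\}| \le \lambda^{-1} \|g\|_1 + C^2 \lambda^{-2} \|h\|_2^2 \le (1 + C^2) \lambda^{-1} \|g\|_1 .
\]
This extends to $g \in \leb^1$. It remains to let $\eps \to 0^+$ and apply Theorem~\ref{th:dich}.
\end{proof}

\begin{remark}
The proof also works when $\nu$ is a finite sum of symmetric measures, each carried by a linear subspace and satisfying~\eqref{eq:ell} there. Indeed, the $\leb^2$ bound for each summand follows by Fubini's theorem, and its symbol is dominated by $\psi$. An example is $\psi(\xi) = |\xi_1|^{\alpha_1} + \ldots + |\xi_d|^{\alpha_d}$.
\end{remark}

\section{Divergent singular integrals}
\label{sec:div}

We construct an example on a discrete cube, transfer it to $\R^d$, and then superpose infinitely many such blocks. In the first two steps we fix $c_1, \ldots, c_n \in (0, 1]$ and $w_1 > 0$, and we put
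\begin{equation}
\label{eq:data}
 \Sigma = \sum_{j = 1}^n c_j , \qquad \sigma = \sum_{j = 1}^n c_j^2 , \qquad w_j = w_1 R^{j - 1} , \qquad N = 2^n - 1 ,
\end{equation}
where $R \ge 2 \Sigma + 2$. For $x \in \{-1, 1\}^N$, let $x^i$ be the point $x$ with its $i$-th coordinate reversed, and let $D_i F(x) = F(x^i) - F(x)$.

\begin{lemma}
\label{lem:cube}
There are $v_1, \ldots, v_N > 0$ and functions $F_1, \ldots, F_n$ on $\{-1, 1\}^N$ such that, with $\Lambda_k = \sum_{i \le k} v_i D_i$, $\Lambda = \Lambda_N$ and $F = \sum_j F_j$,
\begin{equation}
\label{eq:cube}
 |\Lambda F| \le 5 , \qquad |\Lambda^l F_j| \le 64 \, c_j w_j^{l - 1} \quad (l = 0, 1, 2) ,
\end{equation}
and $\max_k |\Lambda_k F| \ge \Sigma - 2$ on a set of uniform probability at least $1 - \sigma$.
\end{lemma}

\begin{proof}
We label the coordinates by the $N$ words of length less than $n$ in the letters $\pm 1$. The word $I = (s_1, \ldots, s_{j - 1})$ has weight $v_I = w_j$ and position $\pi(I) = \sum_i s_i 2^{-i}$. Different words have different positions, and we number the coordinates in increasing order of position.

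A point $x = (x_I)$ determines a path in the tree of words: $I_1$ is the empty word, $\eps_j = x_{I_j}$, and $I_{j + 1}$ is $I_j$ followed by $\eps_j$. Under the uniform measure, $\eps_1, \ldots, \eps_n$ are independent symmetric signs. Let $S_j = c_1 \eps_1 + \ldots + c_j \eps_j$, and define
\[
 G_j = c_j \eps_j \ind_{\{|S_i| \le 1 \text{ for all } i < j\}} , \qquad F_j = G_j / w_j .
\]
The sum $G_1 + \ldots + G_n$ is the walk stopped on leaving $[-1, 1]$, so its absolute value is at most $2$.

Reversing a coordinate outside the path of $x$ does not change $F$. Reversing the coordinate $I_j$ does not change $G_i$ for $i < j$, and it changes the sign of $G_j$. Therefore
\[
 w_j D_{I_j} F(x) = -2 G_j(x) + e_j(x) , \qquad |e_j| \le 2 \sum_{i > j} c_i R^{j - i} ,
\]
and $\sum_j |e_j| \le 2 \Sigma / (R - 1) \le 1$. Summing over $j$, we get $|\Lambda F| \le 5$.

By Kolmogorov's inequality, with probability at least $1 - \sigma$ we have $|S_j| \le 1$ for all $j$. Fix such an $x$, and let $k$ be the number of words whose position is less than $\sum_{i \le n} \eps_i 2^{-i}$. The word $I_j$ is among them if and only if $\eps_j = 1$. Hence
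\[
 \Lambda_k F(x) = \sum_{j : \eps_j = 1} (-2 c_j + e_j) = -\Sigma - S_n + \sum_{j : \eps_j = 1} e_j ,
\]
and $|\Lambda_k F(x)| \ge \Sigma - 2$.

It remains to estimate $\Lambda^l F_j$. Let $P(x) = \{I_1, \ldots, I_j\}$. This set has total weight at most $2 w_j$, and reversing a coordinate outside it changes neither $P(x)$ nor $F_j(x)$. This gives the cases $l = 0, 1$. If $D_I D_J F_j(x) \ne 0$, then one of the two words, say $J$, is in $P(x)$, and the other is in $P(x) \cup P(x^J)$. The sum of $v_I v_J$ over all such ordered pairs is at most $2 \cdot 2 w_j \cdot 4 w_j$. Since $|D_I D_J F_j| \le 4 c_j / w_j$, the case $l = 2$ follows.
\end{proof}

\begin{lemma}
\label{lem:block}
Let $m \ge 1$ and $V = \sum_i v_i$. For every sufficiently large even integer $M$ and every $\rho \in (0, 1]$ there are a symmetric measure $\tilde\nu$, with Lévy operator $\tilde L$, and functions $f_1, \ldots, f_n \in \test(B_{m + 1})$, with sum $f$, such that:
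\begin{enumerate}[label={\rm (\roman*)}]
\item $\tilde\nu$ has mass $V$, compact support in $B_{\rho / M} \setminus \{0\}$ and density at most $C \rho^{-d}$, and $|\nabla^l f| \le C \rho^{-l}$ for $l = 0, 1, 2$, where $C$ does not depend on $\rho$;
\item $|\tilde L f| \le 6$ and $|\tilde L^l f_j| \le 65 \, c_j w_j^{l - 1}$ for $l = 0, 1, 2$;
\item $|B_m \cap \{\tilde L^\star f < \Sigma - 3\}| \le 2 \sigma |B_m|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\T^N$ be the torus with period $1$, and let $b_i \in \T^N$ have $i$-th coordinate $\tfrac{1}{2}$ and the others $0$. Identifying $[0, \tfrac{1}{2})$ with $1$ and $[\tfrac{1}{2}, 1)$ with $-1$, we regard $F_j$ as a function on $\T^N$. Then $x \mapsto x^i$ becomes the translation by $b_i = -b_i$. Let $\Phi_j$ be the convolution of $F_j$ with a smooth probability density on $\T^N$, the same for all $j$, and let $\Phi = \sum_j \Phi_j$. Convolution commutes with $\Lambda_k$, so $\Phi$ and $\Phi_j$ satisfy~\eqref{eq:cube}. If the density is sufficiently concentrated near $0$, the open set
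\[
 O = \{\max\nolimits_k |\Lambda_k \Phi| > \Sigma - \tfrac{5}{2}\}
\]
has measure greater than $1 - 2 \sigma$.

Let $M \ge 4$ be even, and define a homomorphism $\gamma : \R^d \to \T^N$ by
\[
 \gamma(x) = \rho^{-1} (M x_1, M^2 x_1, \ldots, M^N x_1) .
\]
Let $A_i$ be the union of the two balls of radius $\rho M^{-N - 1}$ centred at $\pm(\tfrac{1}{2} \rho M^{-i}, 0, \ldots, 0)$. Let $\tilde\nu$ be the measure which spreads mass $v_i$ uniformly over $A_i$, for $i = 1, \ldots, N$. The sets $A_i$ lie in disjoint spherical shells of decreasing radii, so there are $r_k > 0$ such that $\tilde L_{r_k}$ involves exactly $A_1, \ldots, A_k$. For $z \in A_i$, each coordinate of $\gamma(z) - b_i$ is within $2 / M$ of an integer.

Fix $\chi \in \test(B_{m + 1})$ with $0 \le \chi \le 1$ and $\chi = 1$ on $B_m$, and write $T \Psi = \chi \cdot (\Psi \circ \gamma)$. For every smooth $\Psi$ on $\T^N$ and $z \in A_i$,
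\[
 T \Psi(x + z) = \chi(x) \Psi(\gamma(x) + b_i) + O(1 / M)
\]
as $M \to \infty$, uniformly in $x$, $z$ and $\rho$. Hence $\tilde L_{r_k} T \Psi = T \Lambda_k \Psi + O(1 / M)$. Since the norm of $\tilde L$ on $\leb^\infty$ is at most $2 V$, also $\tilde L^2 T \Psi = T \Lambda^2 \Psi + O(1 / M)$. Thus $f_j = T \Phi_j$ satisfy~(i) and~(ii) for large $M$, and $\tilde L^\star f \ge \Sigma - 3$ on $B_m \cap \gamma^{-1}(O)$.

Finally, for every non-zero integer vector $(k_i)$ we have $|\sum_i k_i M^i| / \rho \to \infty$ as $M \to \infty$, uniformly in $\rho$. By the Riemann--Lebesgue lemma, the image under $\gamma$ of the uniform distribution on $B_m$ converges weakly to the uniform distribution on $\T^N$, uniformly in $\rho$. As $O$ is open, (iii) follows.
\end{proof}

\begin{theorem}
\label{th:div}
Parts~{\rm (c)} and~{\rm (e)} of Theorem~\ref{th:main} are true.
\end{theorem}

\begin{proof}
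In both cases $\nu = \nu^0 + \nu^1 + \nu^2 + \ldots$, where the blocks $\nu^m$, $m \ge 1$, are chosen one after another, together with functions $f^m$. At step $m$ we put $A = m^{d + 1}$ and $\delta = 1 / (A (A + 1))$, and we fix $R = 2^\ell \ge 2 A + 4$ with integer $\ell$. We will choose the data~\eqref{eq:data} with $c_j \le \delta$ and $A \le \Sigma \le A + 1$, so that $\sigma \le 1 / A$.

The pair $(\nu^m, f^m)$ will be $(t \tilde\nu, f / t)$ for some $t > 0$, where $\tilde\nu$ and $f$ come from Lemma~\ref{lem:block}. The factor $t$ does not change $\tilde L_r f$. We will arrange that, with $C$ independent of $m$,
\begin{equation}
\label{eq:cross}
 \|f^m\|_\Z + \int \|\delta_z f^m\|_\Z \, (\nu - \nu^m)(dz) \le C m^d .
\end{equation}
Suppose that this is done. By~\eqref{eq:smooth} and~(ii), the sequence $m^{-d} f^m$ is bounded in $\dom(\Z)$. By~(iii), $L^\star(m^{-d} f^m) \ge m - C$ on $B_m$, except on a set of measure at most $C / m$. So Lemma~\ref{lem:baire} applies to every space $\Y$ in which this sequence is bounded.

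\emph{Part~{\rm (c)}.} Let $\nu^0(dz) = |z|^{-d - \alpha} dz$. At step $m$ take $w_1 = 1$, $c_j = \delta$ and $n = A / \delta$, fix $M$ as in Lemma~\ref{lem:block}, and put $t = K \rho^{-\alpha}$. Below $C_m$ denotes constants independent of $K$ and $\rho$. By~(i), $\|\delta_z f\|_\Z \le C_m \min(1, |z|^2 / \rho^2)$, and therefore
\[
 \int \|\delta_z f^m\|_\Z \, \nu^0(dz) \le C_m / K .
\]
Fix $K$ so that this is at most $1$. The measure $\nu^m$ is carried by $B_\rho$, and its density is at most $C_m K \rho^{-d - \alpha} \le C_m K |z|^{-d - \alpha}$. As $\rho \to 0^+$, both $\|f^m\|_\Z$ and $\int |z|^2 \nu^m(dz) \le K V \rho^{2 - \alpha}$ tend to zero. Hence we can choose $\rho$ so small that:
\begin{itemize}
\item $B_\rho$ is disjoint from the supports of $\nu^1, \ldots, \nu^{m - 1}$, and $\kappa(|z|) \ge 1 + C_m K$ on $B_\rho \setminus \{0\}$;
\item $\|f^m\|_\Z (1 + 4 \sum_{1 \le i < m} \nu^i(\R^d)) \le 1$;
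\item $\int |z|^2 \nu^m(dz) \le 2^{-m}$, and $\int \|\delta_z f^i\|_\Z \, \nu^m(dz) \le 2^{-m}$ for $1 \le i < m$.
\end{itemize}
Then $\nu$ is a Lévy measure, its density has the required bounds, and~\eqref{eq:cross} holds. Lemma~\ref{lem:baire} with $\Y = \dom(\X)$ gives~(D).

\emph{Part~{\rm (e)}.} We may assume that $a_k \le 1$. Let $\nu^0 = 0$ and $\rho = t = 1$. At step $m$ choose an integer $k_1 \ge 1$ such that $w_1 = 2^{k_1}$ exceeds the total mass of the earlier blocks. Put
\[
 k_j = k_1 + (j - 1) \ell , \qquad w_j = 2^{k_j} , \qquad c_j = \delta a_{k_j} .
\]
Since $a_k$ is non-increasing, $\sum_j a_{k_j} = \infty$, and we can choose $n$ with $A \le \Sigma \le A + 1$. Then take $M$ so large that
\[
 \int |z|^2 \nu^m(dz) \le V M^{-2} \le 2^{-m} \min(1, \eta_1, \ldots, \eta_{m - 1}) ,
\]
where $\eta_i > 0$ is fixed at the end of step $i$, as described below.

Write $L = L' + \tilde L + L''$, where $L'$ corresponds to the earlier blocks and $L''$ to the later ones. These operators commute with each other and with derivatives. The norm of $L'$ on $\Z$ is at most $2 w_1$, and $\tilde L^l f_j$ vanishes outside $B_{m + 3}$ for $l \le 2$. So by~(ii),
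\[
 \|f_j\|_\Z \le C m^d c_j / w_j , \qquad \|(L' + \tilde L)^2 f_j\|_\Z \le C m^d c_j w_j .
\]
In particular, $\|f^m\|_\Z \le C m^d / w_1$, which gives the part of~\eqref{eq:cross} involving the earlier blocks. The later blocks have total second moment at most $\eta_m$, and so $\|L'' \ph\|_\Z \le \eta_m \|\nabla^2 \ph\|_\Z$. The finitely many functions $f_j$ are in $\test$. Hence we can fix $\eta_m$ so small that, whatever the later blocks are, \eqref{eq:cross} holds and $\|L^2 f_j\|_\Z \le C m^d c_j w_j$ for all $j$.

We have $\|(I - P_s)^2 f_j\|_\Z \le \min(4 \|f_j\|_\Z, s^2 \|L^2 f_j\|_\Z)$ and $a_i \le (\tfrac{4}{3})^{|k - i|} a_k$. Therefore
\[
 2^k \|(I - P_{2^{-k}})^2 f^m\|_\Z \le C m^d \sum_j c_j 2^{-|k - k_j|} \le C m^d \sum_i a_i 2^{-|k - i|} \le C m^d a_k .
\]
Thus $m^{-d} f^m$ is bounded in the Banach space $\Y$ of those $f \in \dom(\Z)$ for which the norm
\[
 \|f\|_\Z + \|L f\|_\Z + \sup\nolimits_k \bigl( a_k^{-1} 2^k \|(I - P_{2^{-k}})^2 f\|_\Z \bigr)
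\]
is finite. By Lemma~\ref{lem:baire}, some $f$ in the unit ball of $\Y$ satisfies~\eqref{eq:div}.
\end{proof}

\section{Lévy process with jumps sorted by size}
\label{sec:process}

The position of a Lévy process at time $t$ does not depend on the order in which its jumps are made. Making them in decreasing order of size turns the truncation parameter $r$ into a time variable. This leads to a maximal version of Stein's estimate $\|L P_t g\|_p \le C(p) t^{-1} \|g\|_p$, see~\cite{st70}.

We use the Burkholder--Davis--Gundy and Doob inequalities (see~\cite{ka}) in the following form. If $p \in (1, \infty)$ and $M_s$, $s \in [0, n]$, is a càdlàg martingale with $M_0 = 0$, then the $p$-th moments of $M_n$, $\sup_s |M_s|$ and $[M]_n^{1/2}$ are comparable, with constants depending only on $p$.

\begin{lemma}
\label{lem:heat}
For every $L$, $p \in (1, \infty)$, $t > 0$ and $g \in \leb^p$,
\[
 \|L^\star P_t g\|_p \le C(p) \, t^{-1} \|g\|_p .
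\]
\end{lemma}

\begin{proof}
Replacing $\nu$ by $t \nu$, we may assume that $t = 1$. It suffices to estimate the maximum over finitely many radii $r_1 > \ldots > r_n$. We have $P_1 = \exp(L_{r_n}) P'$, where $P'$ is the convolution with a probability measure, corresponding to the jumps of size at most $r_n$. So it is enough to prove that
\begin{equation}
\label{eq:finite}
 \bigl\| \max\nolimits_k |L_{r_k} \exp(L_{r_n}) g| \bigr\|_p \le C(p) \|g\|_p ,
\end{equation}
and by density we may take $g \in \test$.

Let $r_0 = \infty$. For $u \in (k - 1, k]$, let $\mu_u$ be the restriction of $\nu$ to $\{r_k < |z| \le r_{k - 1}\}$, and let $A_u$ be its Lévy operator, which is bounded. Put $Q_{s,u} = \exp(\int_s^u A_v \, dv)$. All these operators commute, $\int_0^k A_u \, du = L_{r_k}$ and $Q_{0,n} = \exp(L_{r_n})$.

Take a Poisson random measure on $(0, n) \times \R^d$ with the finite intensity $du \, \mu_u(dz)$. Let $Y_s$ be the starting point $x$ plus the sum of $z$ over all atoms $(u, z)$ with $u \le s$. We write $\ex_x$ for the expectation, and we take norms of random variables with respect to the $\sigma$-finite measure obtained by integrating over $x$. Under this measure every $Y_s$ is distributed according to the Lebesgue measure.

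Let $g_s = Q_{s,n} g$. For each $x$, the process $M_s = g_s(Y_s) - g_0(Y_0)$ is a bounded martingale, and $\|M_n\|_p \le 2 \|g\|_p$. Since $\partial_s g_s = -A_s g_s$,
\begin{equation}
\label{eq:forward}
 M_s = \sum_{u \le s} \Delta_u - J_s , \qquad \Delta_u = g_u(Y_u) - g_u(Y_{u-}) , \qquad J_s = \int_0^s A_u g_u(Y_u) \, du .
\end{equation}

Now reverse the time, setting $\tilde Y_s = Y_{(n - s)-}$. The change of variable from $Y_0$ to $Y_n$ preserves the product of the Lebesgue measure and the law of the Poisson random measure, and each $\mu_u$ is symmetric. Hence $\tilde Y$ is a process of the same kind as $Y$, with intensity $du \, \mu_{n - u}(dz)$. For each starting point of $\tilde Y$, the compensated sum
\[
 \tilde M_s = \sum_{u \le s} \bigl( g_{n - u}(\tilde Y_u) - g_{n - u}(\tilde Y_{u-}) \bigr) - \int_0^s A_{n - u} g_{n - u}(\tilde Y_u) \, du
\]
is a martingale in the filtration of $\tilde Y$. Its jump at time $n - u$ is $-\Delta_u$. Almost surely there are no jumps at integer times, and so
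\[
 \tilde M_n - \tilde M_{n - k} = -\sum_{u \le k} \Delta_u - J_k .
\]
Adding~\eqref{eq:forward}, we obtain
\[
 2 J_k = -M_k - (\tilde M_n - \tilde M_{n - k}) .
\]
The two martingales have the same total quadratic variation $\sum_u \Delta_u^2$. Apply the martingale inequalities to each of them, conditionally on its starting point, and integrate over that point. This gives
\[
 \bigl\| \max\nolimits_k |J_k| \bigr\|_p \le C(p) \Bigl\| \Bigl( \sum_u \Delta_u^2 \Bigr)^{1/2} \Bigr\|_p \le C(p) \|M_n\|_p \le C(p) \|g\|_p .
\]
Finally,
\[
 \ex_x J_k = \int_0^k Q_{0,u} A_u Q_{u,n} g(x) \, du = L_{r_k} \exp(L_{r_n}) g(x) ,
\]
and~\eqref{eq:finite} follows from Jensen's inequality.
\end{proof}

\begin{theorem}
\label{th:dini}
Part~{\rm (d)} of Theorem~\ref{th:main} is true.
\end{theorem}

\begin{proof}
Write $\|f\|_\ast = \|f\|_p + \sum_k \omega_{k,p}(f)$ and $V_k = I - (I - P_{2^{-k}})^2$. Then $V_k f \to f$ in $\leb^p$, $V_0 = P_1 (2 I - P_1)$, and, with $t = 2^{-k}$,
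\[
 V_k - V_{k - 1} = P_t (2 I + P_t) (I - P_t)^2 .
\]
Since $L^\star_\eps$ is sublinear and bounded on $\leb^p$, Lemma~\ref{lem:heat} gives
\[
 \|L^\star_\eps f\|_p \le \|L^\star V_0 f\|_p + \sum_{k = 1}^\infty \|L^\star (V_k - V_{k - 1}) f\|_p \le C(p) \|f\|_\ast .
\]
Letting $\eps \to 0^+$, we get~\eqref{eq:dini}.

Let $f_\delta$ be a mollification of $f$. We have $\omega_{k,p}(f - f_\delta) \le 2 \omega_{k,p}(f)$, so $\|f - f_\delta\|_\ast \to 0$ as $\delta \to 0^+$ by dominated convergence. By~\eqref{eq:smooth}, $f_\delta \in \dom(\leb^p)$ and $L_r f_\delta \to L f_\delta$ everywhere. In particular $|L(f_\delta - f_{\delta'})| \le L^\star(f_\delta - f_{\delta'})$, so $L f_\delta$ converges in $\leb^p$. The generator is closed, and hence $f \in \dom(\leb^p)$ and $L f_\delta \to L f$. Now
\[
 \limsup_{r \to 0^+} |L_r f - L f| \le L^\star(f - f_\delta) + |L f_\delta - L f| ,
\]
and the right-hand side tends to zero in $\leb^p$ as $\delta \to 0^+$. The left-hand side therefore vanishes almost everywhere.
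\end{proof}

\end{document}
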